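\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\bfB{\mathbf{B}}
\newcommand\eps{\varepsilon}

\title{Braid groups of planar triconnected graphs via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An and Maciazek showed that the braid group of a $3$-connected planar graph is
generated by exchanges at junctions, one-particle moves and a circular move, and
that killing the one-particle moves leaves Artin's braid group. We give a short
proof by sorting the particles according to a height function on the graph.
Exchanges then occur only when two particles have equal heights, and the theorem
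reduces to the connectedness of the space of such pairs, which follows from a
single extremal argument. The proof needs neither discrete Morse theory nor a
case analysis of planar regions.
\end{abstract}

\section{Introduction}

The exchange statistics of $n$ identical particles in a space $Z$ is governed by
the braid group $\bfB_n(Z)$, the fundamental group of the space $C_n(Z)$ of
$n$-element subsets of $Z$ \cite{LM}. On a network of wires every junction
offers its own ways of exchanging particles, so it is natural to ask when a
network reproduces the braiding of anyons in the plane. An and Maciazek
\cite{AM} proved that planar $3$-connected networks do so once the motions of a
single particle around cycles are declared trivial.

This paper gives a new proof of their result. Section~\ref{sec:prel} fixes the
setting and constructs a height function. Section~\ref{sec:gen} recalls the
geometric moves and shows that they generate the graph braid group.
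Section~\ref{sec:tri} identifies the quotient.

\begin{theorem}[An--Maciazek]\label{main}
Let $\Gamma$ be a $3$-connected planar graph with first Betti number $b$. Then
$\bfB_n(\Gamma)$ has a presentation whose generators are
\begin{enumerate}
\item $Y$-exchanges,
\item the one-particle moves $\gamma_0,\dots,\gamma_{b-1}$,
\item the circular move $\delta$.
\end{enumerate}
The quotient of $\bfB_n(\Gamma)$ by the normal closure of
$\gamma_0,\dots,\gamma_{b-1}$ is isomorphic to $\bfB_n(\RR^2)$.
\end{theorem}

We prove this for every choice of root, spanning tree and move $\gamma_0$ allowed
in \cite{AM}. As in that paper, exchanges of the first two particles suffice, and
the isomorphism is induced by the inclusion $\Gamma\subset\RR^2$.

The original proof starts from the discrete Morse theory of Farley and Sabalka
\cite{FS} and translates critical cells into moves. A double induction removes
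the particles which stand by during an exchange, and a similar induction is
needed again in the quotient. Exchanges at different junctions are compared by
embedding two model graphs in $\Gamma$, which takes a case analysis of unions of
faces and a further induction. Here the bystanders are always \emph{above} the
moving particles, so they can all leave upwards without interfering
(Lemma~\ref{lem:bystanders}). The comparison of junctions becomes the statement
that one explicit space is connected (Proposition~\ref{prop:connected}). Apart
from elementary topology, we use only Artin's presentation and two textbook facts
about graphs, all stated in Section~\ref{sec:prel}.

We close the introduction with the sources of the ideas and some related work.
The moves and their description by words in symbols $\beta$ come from \cite{AM}.
So does the plan of the last step: derive Artin's relations, then map back to the
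plane. Our relations \eqref{eq:shift}, \eqref{eq:delta} and \eqref{eq:commute}
are versions of the lollipop and pseudo-commutative relations found there.
Sorting particles by height is the device of Fox and Neuwirth \cite{FN} for the
plane, and our main height function is an $st$-numbering in the sense of Lempel,
Even and Cederbaum \cite{LEC}. Spaces of pairs of points of equal height are
familiar from the mountain climbing problem \cite{GPY} and, as vertex-exchange
graphs, from level planarity \cite{HK}. The abelian counterpart of
Theorem~\ref{main} was obtained in \cite{KP,HKRS}, and its physical consequences
are developed in \cite{MA,MCVS}. We know of no earlier proof of the theorem other
than that of \cite{AM}.

\section{Preliminaries}\label{sec:prel}

Graphs are regarded as topological spaces, and paths in them are finite
concatenations of arcs. A graph is $3$-connected in the sense of \cite{AM} if it
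is a subdivision of a simple graph which has at least four vertices and cannot be
disconnected by deleting two or fewer vertices. Subdivision does not affect braid
groups, so we take $\Gamma$ to be that simple graph, drawn in $\RR^2$ with
polygonal edges. The theorem is immediate for $n=1$, and we assume $n\ge2$.

Choose a bounded face which shares an edge with the unbounded face. Let $C$ be
its boundary cycle, let $e$ be the shared edge without its endpoints, and call
those endpoints $s$ and $t$. Put
\[
X=\Gamma\setminus e,\qquad c=C\setminus e,
\]
and regard $c$ as a path from $s$ to $t$. Let $T$ be any spanning tree of $X$
containing $c$. Exactly $b-1$ edges of $X$ lie outside $T$. Up to subdivision,
these are the choices made in \cite[Section 4]{AM}, where the root is a point
of~$e$.

We use two standard facts.
\begin{enumerate}
\item[(F1)] In a simple $2$-connected graph, every proper subgraph $H$ containing
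a cycle has an \emph{ear}: a path joining two distinct vertices of $H$, with no
edge or inner vertex in $H$ (Whitney; see \cite[Section 3.1]{Diestel}).
\item[(F2)] A face boundary of a simple $3$-connected plane graph is a cycle
without chords, and deleting its vertices leaves a connected graph (Tutte; see
\cite[Section 4.2]{Diestel}). In particular, the space $\Gamma\setminus C$ is
connected.
\end{enumerate}

\begin{definition}
Let $h\colon X\to[0,1]$ be continuous and strictly monotone on each edge of some
subdivision of $X$. A path is \emph{ascending} if it is constant or $h$ increases
strictly along it. We call $h$ a \emph{height function} if every point of $X$ can
be reached from $s$ by an ascending path. We call it \emph{bipolar} if $h(s)=0$,
$h(t)=1$, the path $c$ is ascending, and every point of $X$ lies on an ascending
path from $s$ to $t$.
\end{definition}

Thus $s$ is the unique lowest point of a height function. A bipolar one has $t$
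as its unique highest point and is strictly monotone on every edge of $X$.

\begin{lemma}\label{lem:bipolar}
A bipolar height function exists.
\end{lemma}

\begin{proof}
Let $h$ increase from $0$ to $1$ along $c$. By (F1), $\Gamma$ is obtained from
$C$ by adding ears one at a time. Extend $h$ strictly monotonically over each
ear, keeping the heights of all vertices distinct. Every point of the new ear
lies on an ascending path from $s$ to $t$: ascend to the lower end of the ear,
cross the ear, and ascend from its upper end.
\end{proof}

\subsection{The braid group of the plane}

Place $n$ particles along an arc in $\RR^2$, and let $\tau_i$ be the half-twist
of the $i$th and $(i+1)$st, all taken in the same sense (either sense will do).
By Artin's theorem \cite{Artin,FN}, the group $\bfB_n(\RR^2)$ is presented by the
generators $\tau_1,\dots,\tau_{n-1}$ and the relations
\begin{equation}\label{eq:artin}
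\tau_i\tau_j=\tau_j\tau_i\quad(|i-j|\ge2),\qquad
\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1}.
\end{equation}

\section{Generators of graph braid groups}\label{sec:gen}

\subsection{States and steps}

We think of the particles in $e$ as a \emph{queue}, with its front towards $s$
and its back towards $t$. The \emph{state} of a configuration is the set of its
points in $X$. The configurations with a given state form a contractible set.
Hence, up to homotopy, we can speak of paths between states and compose them
without recording positions in the queue. Products are read from left to right,
and $\bfB_n(\Gamma)$ is based at the empty state.

A \emph{step} is a collision-free motion of one of three kinds:
\begin{enumerate}
\item[(S1)] one particle follows an ascending path in $X$;
\item[(S2)] the front particle of the queue moves to $s$;
\item[(S3)] a particle at $t$ joins the back of the queue.
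\end{enumerate}
Whichever height function is used, every path in $C_n(\Gamma)$ is homotopic to a
product of steps and their inverses. Indeed, by compactness it splits into pieces
during which the particles stay in disjoint small contractible neighbourhoods,
and in each piece they can be moved one at a time along arcs.

For a path $p$ in $X$ starting at $s$, let $\beta_p$ send the front particle of
the queue to $s$ and then along $p$. For a path $q$ in $X$ ending at $t$, let
$\eps_q$ send the particle at the start of $q$ along $q$ and into the back of the
queue. A word in these symbols may be applied at any state where the required
particles are present and no collision results. We often use the following rule.
\begin{enumerate}
\item[(C)] Two consecutive motions commute if they involve different particles
and their tracks in $X$ are disjoint.
\end{enumerate}
This holds because the motions can be run simultaneously. If both use the queue,
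then they use opposite ends of it.

\subsection{Generators of the star and loop types}

Let $p$ and $q$ be paths in $X$ from $s$, neither passing through the endpoint of
the other. Put
\[
Y(p,q)=\beta_p\beta_q\beta_p^{-1}\beta_q^{-1},\qquad\text{so that}\qquad
\beta_p\beta_q=Y(p,q)\,\beta_q\beta_p .
\]
Deforming $(p,q)$ through such pairs changes $Y(p,q)$ by a homotopy. Let $v$ be a
vertex, let $[s,v]$ be the path from $s$ to $v$ in $T$, and let $a,a'$ be
distinct edges of $X$ at $v$ which are not in $[s,v]$. The \emph{$Y$-exchange}
$Y^{v;a,a'}$ is $Y(p,q)$, where $p$ and $q$ follow $[s,v]$ and then go a short
way into $a$ and $a'$ respectively.

If $p$ and $q$ have the same endpoint, then $\beta_p\beta_q^{-1}$ takes the front
particle around the loop $pq^{-1}$. This defines a homomorphism
$\pi_1(X,s)\to\bfB_n(\Gamma)$, whose image we call $L$. The \emph{one-particle
moves} $\gamma_1,\dots,\gamma_{b-1}$ are the images of the free basis determined
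by $T$, so they generate $L$.

For a path $r$ in $X$ from $s$ to $t$, let $\delta_r$ take the front particle
along $r$ to the back of the queue. The \emph{circular move} is
$\delta=\delta_c$. Since $r$ is homotopic to $(rc^{-1})c$, we have
\begin{equation}\label{eq:route}
\delta_r\in L\delta .
\end{equation}
Finally, choose an edge $f$ which is not in $C$ but has an endpoint on $C$. The
one-particle move $\gamma_0$ sends $n-1$ particles along $c$ into the interior of
$f$, takes the remaining particle once around $C$, and returns the others the way
they came.

\subsection{Sorting by height}

Fix any height function $h$. A \emph{delivery} of a state is a path
\[
\beta_{p_1}\cdots\beta_{p_k}
\]
from the empty state, where the points of the state are listed so that
$h(x_1)\ge\dots\ge h(x_k)$, and $p_i$ is an ascending path from $s$ to $x_i$. No
collision occurs, since $p_i$ stays strictly below $h(x_i)$ until it ends. Every
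state has a delivery, and the empty state has only the trivial one.

A delivery involves a choice of paths, and a choice of order among points of
equal height. Accordingly we define two types of \emph{elementary loop}:
\begin{enumerate}
\item[(I)] $A\,\beta_p\beta_q^{-1}A^{-1}$, where $A\beta_p$ and $A\beta_q$ are
deliveries of the same state;
\item[(II)] $A\,Y(p,q)\,A^{-1}$, where $A\beta_p\beta_q$ and $A\beta_q\beta_p$
are both deliveries.
\end{enumerate}
Here $A$ is a delivery of some $k\ge0$ particles, the \emph{bystanders}. The two
loops involve $k+1$ and $k+2$ particles respectively.

\begin{lemma}\label{lem:sort}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that a loop consists of steps {\rm(S1)}, {\rm(S2)} and their
inverses, and never has more than $m$ particles in $X$. Then it is a product of
elementary loops, each involving at most $m$ particles.
\item[(b)] If $h$ is bipolar, then $\bfB_n(\Gamma)$ is generated by the
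elementary loops and the moves $\delta_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two deliveries $D,D'$ of one state are related by a sequence of changes, each
replacing one path or swapping two adjacent factors which end at the same height.
Each change multiplies the delivery on the left by an elementary loop. Thus
$D'D^{-1}$ is a product of elementary loops, none involving more particles than
the state has.

Now consider a step $\alpha$. We find deliveries $D$ and $D'$ of its initial and
final states such that $D\alpha=D'$ for (S1) and (S2), and $D\alpha=\delta_rD'$
for (S3).

(S1) Let the particle move from $x$ up to $x'$. After subdividing the step, we
may assume that no other particle has height strictly between $h(x)$ and $h(x')$.
Let $D$ deliver the particles of height at least $h(x')$, then $x$, then the
rest. By (C), $\alpha$ commutes with the factors after the one delivering $x$.
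Absorbing $\alpha$ into that factor turns $D\alpha$ into a delivery.

(S2) Since $s$ is the lowest point, $D\alpha$ is a delivery for any $D$.

(S3) This case arises only in (b), where $t$ is the unique highest point. So
$D=\beta_rD'$ with $r$ ending at $t$, and (C) gives
$D\alpha=\beta_r\alpha D'=\delta_rD'$.

In a given loop, replace each step by $D^{-1}D'$ or $D^{-1}\delta_rD'$. The
result is a product of moves $\delta_r^{\pm1}$ and of loops comparing two
deliveries of a state visited by the loop. This proves both parts.
\end{proof}

\subsection{Generation}

We apply Lemma~\ref{lem:sort} twice. The first application uses a height function
adapted to $T$ and concerns only two particles.

\begin{lemma}\label{lem:tree}
Every loop $Y(p,q)$ lies in the subgroup generated by $L$ and the $Y$-exchanges.
\end{lemma}

\begin{proof}
Let $M$ be the set of midpoints of the edges of $X$ outside $T$. Choose $h$ to
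increase away from $s$ in the tree $X\setminus M$, with $h^{-1}(1)=M$. Every
point outside $M$ is then reached from $s$ by exactly one ascending path. By
Lemma~\ref{lem:sort}(a), it suffices to treat the elementary loops of this height
function which involve at most two particles.

A loop of type (I) without bystanders lies in $L$. In a loop of type (II) without
bystanders, the two paths agree up to a vertex and are disjoint afterwards, so
shortening them gives a $Y$-exchange. There remains
$\beta_r\beta_p\beta_q^{-1}\beta_r^{-1}$ with $p\ne q$. Here $p$ and $q$ end at
height $1$, hence so does $r$. The loop therefore equals
$Y(r,p)\,\beta_p\beta_q^{-1}\,Y(q,r)$, a product of loops already treated.
\end{proof}

\emph{From now on $h$ is a fixed bipolar height function.} Its purpose is to give
the bystanders a way out.

\begin{lemma}\label{lem:bystanders}
Let $A\omega A^{-1}$ be an elementary loop with $k$ bystanders, where $\omega$ is
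$\beta_p\beta_q^{-1}$ or $Y(p,q)$. Then there are paths $r_1,\dots,r_k$ from $s$
to $t$ such that
\[
A\omega A^{-1}=g\,\omega\,g^{-1},\qquad g=\delta_{r_1}\cdots\delta_{r_k},
\]
where on the right $\omega$ is applied at the empty state.
\end{lemma}

\begin{proof}
Write $A=\beta_{p_1}\cdots\beta_{p_k}$, with $p_i$ ending at $x_i$. Choose an
ascending path $q_i$ from $x_i$ to $t$, and put $r_i=p_iq_i$ and
$E=\eps_{q_1}\cdots\eps_{q_k}$. The paths $p$, $q$ and $p_j$ for $j>i$ avoid
$x_i$ and do not rise above it, so they are disjoint from $q_i$. Hence $E$ is
collision-free, and (C) gives $AE=g$ and $\omega E=E\omega$. Therefore
$A\omega A^{-1}=AE\,\omega\,E^{-1}A^{-1}=g\omega g^{-1}$.
\end{proof}

\begin{proposition}\label{prop:generation}
The group $\bfB_n(\Gamma)$ is generated by the $Y$-exchanges, the moves
$\gamma_1,\dots,\gamma_{b-1}$ and $\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sort}(b), Lemma~\ref{lem:bystanders} and \eqref{eq:route}, it
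is generated by $L$, $\delta$ and the loops $Y(p,q)$. Now apply
Lemma~\ref{lem:tree}.
\end{proof}

\section{The quotient for planar triconnected graphs}\label{sec:tri}

Let $G$ be the quotient of $\bfB_n(\Gamma)$ by the normal closure of
$\gamma_0,\dots,\gamma_{b-1}$. In $G$ the subgroup $L$ vanishes and every
$\delta_r$ equals $\delta$. By Lemma~\ref{lem:bystanders}, loops of type (I) are
therefore trivial in $G$, while a loop of type (II) with $k$ bystanders satisfies
\begin{equation}\label{eq:shift}
A\,Y(p,q)\,A^{-1}=\delta^{k}\,Y(p,q)\,\delta^{-k}\qquad\text{in }G.
\end{equation}

Two distinct points $x,y\in X$ of equal height form a \emph{level pair}. Let
$W\subset C_2(X)$ be the space of unordered level pairs.

\begin{lemma}\label{lem:constant}
Let $(x,y)$ be a level pair, and let $p,q$ be ascending paths from $s$ to $x,y$.
The class $\sigma(x,y)\in G$ of $Y(p,q)$ does not depend on $p$ and $q$. It is a
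locally constant function of $(x,y)$, and $\sigma(y,x)=\sigma(x,y)^{-1}$.
\end{lemma}

\begin{proof}
We have $Y(p,q)=(\beta_p\beta_q)(\beta_q\beta_p)^{-1}=Y(q,p)^{-1}$. Changing $p$
or $q$ multiplies each of these two deliveries on the left by a loop of type (I),
which is trivial in $G$.

Any other level pair close to $(x,y)$ is joined to it by two short disjoint arcs,
both ascending or both descending. Start with paths to the lower pair and extend
them along these arcs, keeping their endpoints at equal heights. This changes
$Y(p,q)$ by a homotopy.
\end{proof}

\begin{proposition}\label{prop:connected}
The space $W$ is connected.
\end{proposition}

The proof is given in Section~\ref{sec:connected}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about generators follows from Proposition~\ref{prop:generation}. It
remains to identify $G$.

\emph{Generators.} For $x$ in the interior of the edge $f$ used to define
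$\gamma_0$, let $\hat x$ be the point of $c$ at the same height. By
Lemma~\ref{lem:constant}, the element $\sigma_1=\sigma(\hat x,x)$ does not depend
on $x$. By that lemma and Proposition~\ref{prop:connected}, every $\sigma(y,z)$
equals $\sigma_1^{\pm1}$. So Lemma~\ref{lem:sort}(b) and \eqref{eq:shift} show
that $\sigma_1$ and $\delta$ generate $G$. Put
\[
\sigma_i=\delta^{i-1}\sigma_1\delta^{1-i}.
\]

Let $x_1,\dots,x_{n-1}$ be the points of $f$ where $\gamma_0$ parks its
particles, listed by decreasing height. Choose an ascending path $p_k$ from $s$
to $x_k$, and split $c=c_kc_k'$ at $\hat x_k$. Consider the deliveries and loops
\[
A_k=\beta_{p_1}\cdots\beta_{p_k},\qquad
g_k=A_k\,\delta_c\,A_k^{-1}\qquad(0\le k\le n-1).
\]
Then $g_0=\delta$. The loop $g_{n-1}$ differs from $\gamma_0$ only in the path
used for parking, so it is conjugate to $\gamma_0$ and trivial in $G$. Since
$p_k$ and $c_k'$ are disjoint, at the state $\{x_1,\dots,x_{k-1}\}$ we have
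\[
\beta_{p_k}\delta_c
=\beta_{p_k}\beta_{c_k}\eps_{c_k'}
=Y(p_k,c_k)\,\beta_{c_k}\beta_{p_k}\eps_{c_k'}
=Y(p_k,c_k)\,\delta_c\,\beta_{p_k}.
\]
By \eqref{eq:shift}, this gives $g_k=\sigma_k^{-1}g_{k-1}$ in $G$. Hence
\begin{equation}\label{eq:delta}
\delta=\sigma_1\sigma_2\cdots\sigma_{n-1},
\end{equation}
and $\sigma_1,\dots,\sigma_{n-1}$ generate $G$.

\emph{Relations.} For $3\le j\le n-1$, put $\omega=Y(c_{j-1},p_{j-1})$ and
\[
A=\beta_{c_1}\beta_{p_1}\,\beta_{p_2}\cdots\beta_{p_{j-2}},\qquad
A'=\beta_{p_1}\beta_{c_1}\,\beta_{p_2}\cdots\beta_{p_{j-2}}.
\]
Both are deliveries of $j-1$ particles, so by \eqref{eq:shift} both
$A\omega A^{-1}$ and $A'\omega A'^{-1}$ represent $\sigma_j$. As
$A=Y(c_1,p_1)A'$, we obtain
\begin{equation}\label{eq:commute}
\sigma_j=\sigma_1\sigma_j\sigma_1^{-1}\qquad(3\le j\le n-1).
\end{equation}
If $n\ge3$, substitute \eqref{eq:delta} into $\delta\sigma_1=\sigma_2\delta$ and
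use \eqref{eq:commute} to cancel $\sigma_3\cdots\sigma_{n-1}$. What is left is
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Conjugating this and
\eqref{eq:commute} by powers of $\delta$ gives all the relations
\eqref{eq:artin}. Thus $\tau_i\mapsto\sigma_i$ defines a surjection
$\phi\colon\bfB_n(\RR^2)\to G$.

\emph{Injectivity.} Each $\gamma_j$ is freely homotopic to a loop in which one
particle goes around a cycle of $\Gamma$, while the others rest outside the
closed disc bounded by that cycle. For $j=0$ this is because $C$ bounds a bounded
face, and for $j\ge1$ because $e$ borders the unbounded face. Such a loop
contracts in $C_n(\RR^2)$. The inclusion $\Gamma\subset\RR^2$ therefore induces a
homomorphism $\psi\colon G\to\bfB_n(\RR^2)$.

Choose two edges $a,a'$ of $X$ at $s$, with short initial segments $p,q$ ending
at the same height, and name them so that $Y(p,q)$ represents $\sigma_1$. Let $A$
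deliver $i-1$ particles along $a'$ to points beyond the end of $q$. By
\eqref{eq:shift}, the loop $A\,Y(p,q)\,A^{-1}$ represents $\sigma_i$. During this
loop all particles stay on the arc $e\cup\{s\}\cup a'$ except the $i$th, which
steps aside into $a$ and lets the next one pass. In the plane this is the
half-twist of these two particles. Its sense depends only on the side of the arc
on which $a$ lies, so it is the same for all $i$. Taking this sense in the
definition of the $\tau_i$, we get $\psi\phi=\mathrm{id}$. Hence $\phi$ is also
injective, and $\psi$ is an isomorphism.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:connected}}\label{sec:connected}

For an ascending path $P$, write $P(\lambda)$ for its point of height $\lambda$.
The level pairs which meet $C$ are exactly the pairs $\{x,c(h(x))\}$ with
$x\in\Gamma\setminus C$. They form a connected set by (F2). It therefore suffices
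to show that every component $K$ of $W$ contains a pair meeting $C$.

A \emph{lens} consists of two ascending paths $P,Q$ from a vertex $u$ to a vertex
$w$ which together form a cycle. Its \emph{span} is $h(w)-h(u)$, and its
\emph{pairs} are $\{P(\lambda),Q(\lambda)\}$ for $h(u)<\lambda<h(w)$. They all
lie in one component of $W$. We need one observation.
\begin{enumerate}
\item[($*$)] If two ascending paths have distinct points at each height in an
interval $I$, possibly a single point, then these level pairs are all pairs of
one lens.
\end{enumerate}
Indeed, extend both to ascending paths from $s$ to $t$, and cut these at their
last common point below $I$ and their first common point above $I$.

By ($*$), some lens has its pairs in $K$. There are finitely many lenses, so we
may choose such a lens $P,Q$, from $u$ to $w$, of \emph{largest span}.

As $\Gamma$ is simple, each of the cycles $P\cup Q$ and $C$ has a vertex other
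than $u$ and $w$. By $3$-connectivity, there is a path from $P\cup Q$ to $C$
avoiding $u$ and $w$. Let $R$ be a shortest one, possibly a single vertex. It
meets $P\cup Q$ only at its start and $C$ only at its end, so it lies in $X$. We
may assume that it starts on $P$, and then it is disjoint from $Q$.

Move a point $z$ along $R$. For as long as its height stays in $[h(u),h(w)]$, the
level pair
\[
\{z,\,Q(h(z))\}
\]
moves continuously and so stays in $K$. If $z$ reaches the end of $R$ in this
way, then $K$ contains a pair meeting $C$, as required.

Otherwise, stop $z$ when its height first equals $h(u)$ or $h(w)$. Replacing $h$
by $1-h$ and swapping $s$ with $t$ interchanges these cases, so assume that
$h(z)=h(w)$. Then $\{z,w\}\in K$.
\[
\begin{tikzpicture}[scale=0.85]
\draw[dotted] (-3.5,0)--(1.7,0) (-3.5,3)--(1.7,3);
\draw[thick] (0,0)--(-0.8,1)--(-0.8,2)--(0,3) (0,0)--(0.8,1)--(0.8,2)--(0,3);
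\draw (-0.8,2)--(-1.3,2.4)--(-1.7,2.1)--(-2.5,3);
\draw[dashed] (-2.5,3)--(-2.5,1.7)--(-0.8,1);
\fill (0,0) circle (2pt) node[below] {$u$};
\fill (0,3) circle (2pt) node[above] {$w$};
\fill (-2.5,3) circle (2pt) node[above] {$z$};
\node at (-0.5,1.5) {$P$};
\node at (1.1,1.5) {$Q$};
\node at (-1.3,2.68) {$R$};
\node at (-2.8,2.1) {$Z$};
\end{tikzpicture}
\]
Descend from $z$ to height $h(u)$. If the descent meets $P$ or $Q$, follow that
path down from the first meeting point. Reversing the descent gives an ascending
path $Z$ which is disjoint from one of $P,Q$ at all heights in $(h(u),h(w)]$.
Apply ($*$) to $Z$ and that path. The resulting lens has $\{z,w\}$ among its
pairs, so its pairs lie in $K$. It starts no higher than $u$ and ends strictly
higher than $w$. This contradicts the choice of the largest span. \qed

\begin{remark}
Lemma~\ref{lem:bipolar} and Section~\ref{sec:gen} use only $2$-connectivity. It
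is Proposition~\ref{prop:connected} that can fail without $3$-connectivity. For
the graph $\Theta_4$, the space $X$ consists of three parallel arcs and $W$ has
three components. These correspond to the three families of exchanges in the
generalised Yang--Baxter equation of \cite[Section 5]{AM}.
\end{remark}

\end{document}
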